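\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\newtheorem{assum}[Theorem]{Assumption}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Bohr-Sommerfeld profile surgeries and the Fukaya category}
\author{Claude}
\date{Autonomous unpublished manuscript}

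\begin{document}

\begin{abstract}
We prove that a zero-area Bohr-Sommerfeld profile surgery preserves the isomorphism class of a monotone Lagrangian in the Fukaya category, after an explicit change of local system. This was predicted by Chanda, who gave a wall-crossing formula for rank one disk potentials. Our theorem holds in every rank, allows the surgery to change the topology of the Lagrangian, and applies in contact manifolds that are not circle bundles. The change of local system is governed by one equation, $W_T=1$, where $W_T$ is the disk potential of a Lagrangian attached to the profile. We assume a bound on the size of the region that the surgery encloses, which is automatic for a Liouville domain. We show that the bound is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Lagrangian that crosses a contact-type hypersurface along a Legendrian can be modified by exchanging its inner part for another filling. The basic example is Yau's disk surgery \cite{Yau17}, which trades the two Polterovich resolutions \cite{Pol91} of a double point. It changes the disk potential by a cluster transformation \cite{Aur07,PT20}. One expects such a formula to reflect an isomorphism in the Fukaya category. For disk surgery and Polterovich surgery there are results of this kind in \cite{Sei13,STW16,Hic19,PW19}. For higher mutations, Pascaleff and Tonkonog \cite{PT20} use Floer cohomology in a local model. Chanda \cite{Cha23} shows that higher mutation preserves Floer cohomology with test Lagrangians that avoid the surgery region.

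In \cite{Cha24}, Chanda associates a surgery to each Bohr-Sommerfeld Legendrian lift $\Lambda$ \cite{DG19} of a monotone Lagrangian $L_Y\subset Y$. The main result there, Theorem 3.7, is the formula
\begin{equation}\label{eq:chanda}
W_{L'}(x,z,w)=W_L(x,zW_\Lambda(x),w)
\end{equation}
for the potential of the surgered Lagrangian $L'$, where $W_\Lambda$ is a lift of $W_{L_Y}$. It concerns rank one local systems. It assumes that $H_1(L)$ splits in a prescribed way, that the complement of the handle is connected, and that a deck transformation of $\Lambda$ is homotopic to the identity. Remark 1.2 of that paper predicts an isomorphism between $L$ and $L'$ in the Donaldson-Fukaya category.

We prove this prediction without the three topological assumptions and for a larger class of surgeries. The data are a contact manifold $(Z,\lambda)$ and a submanifold $T\subset Z$ fibered over the circle by Legendrians. In \cite{Cha24}, $Z\to Y$ is a circle bundle and $T$ is the preimage of $L_Y$. The surgery takes place in the neck of a domain
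\[
X=X_0\cup\big([a,b]\times Z,\ d(r\lambda)\big)\subset M.
\]
The Lagrangians $L$ and $L'$ have the same part $K$ outside $X$. Up to homotopy, they are obtained by attaching the two halves of $T$ to $K$. So both lie in a space $\Theta\simeq K\cup T$, and a local system on $\Theta$ restricts to each of them.

\begin{main}[Theorems \ref{mainthm} and \ref{thm:sharp}]
Let $L$ be a closed connected spin Lagrangian with $\omega=\frac A2\mu$ on $\pi_2(M,L)$. Let $L'$ be a zero-area surgery of $L$, compatible with the spin structures. Suppose that $X$ is a Liouville domain or, more generally, that $a\le A/2$. Let $W_T$ be the disk potential of $\{A\}\times T$ in the completion of $X$. Then
\[
W_L=W_{L'}\quad\text{in}\quad \Z[\pi_1\Theta]/(W_T-1).
\]
If $E$ is a local system on $\Theta$, of any rank, such that $W_T(E)=\id$ and $W_L(E)$ is a scalar, then $(L,E)$ and $(L',E)$ are quasi-isomorphic in the monotone Fukaya category. The constant $1/2$ cannot be increased.
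\end{main}

\begin{remark}[The change of local system]
One can write $W_T=Ft$, where $F\in\Z[\pi_1\Lambda]$ and $t$ is a loop that goes once around $T$. A local system on $L$ extends to a solution of $W_T(E)=\id$ exactly when $F$ acts invertibly, and the extension is unique (Lemma \ref{lem:extend}). If $\Lambda\to L_Y$ is a Bohr-Sommerfeld cover of degree $k\ge2$, then $F=W_\Lambda$ and we recover \eqref{eq:chanda}.
\end{remark}

\begin{remark}[The role of the filling]
The statement in \cite{Cha24} puts no condition on $X_0$, and in that generality it needs two corrections. When $k=1$, a multiple of the fiber class must be added to the wall-crossing factor, already in $S^2\times S^2$ (Example \ref{ex:quadric}). When $a>A/2$, there may be no substitution of the form \eqref{eq:chanda} at all (Theorem \ref{thm:sharp}). We do not give a replacement formula in that range. In the Biran lifts and conical surgeries of \cite{Cha24}, $X$ is a Liouville domain. The exotic tori in $\bP^n$ found there are not affected by either correction.
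\end{remark}

\subsection{Applications}
In Section \ref{sec:app} we compute $W_T$ for Bohr-Sommerfeld profiles and work out a surgery that changes the fundamental group of the Lagrangian. Profiles that are not of Bohr-Sommerfeld type include those of Example \ref{ex:product}, which give mutations in families parametrized by any closed spin manifold.

\subsection{Outline of the proof}
We write down mutually inverse Floer cochains between $L$ and $L'$. The main estimate, Proposition \ref{prop:confine}, shows that the strips that could prevent them from being closed never leave $X$. This is where $A/2$ arises. Closedness can then be tested on one pair with the same handles. We choose a Clifford-type and a Chekanov-type Lagrangian in the completion of $X$, where it follows from the relation $d^2=W_{L'}-W_L$. No gluing of holomorphic buildings is used.

The idea of deducing wall-crossing from Floer complexes is due to Seidel \cite{Sei13} and Pascaleff-Tonkonog \cite{PT20}. The filtration we use is Oh's \cite{Oh96}. Our estimates are quantitative forms of the integrated maximum principle of Abouzaid-Seidel \cite{AS10}.

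\section{Construction of the surgery}

\subsection{Preliminaries}
Spin manifolds are understood to be oriented.

\begin{defn}
A \emph{profile} consists of a closed connected contact manifold $(Z^{2n-1},\lambda)$ with $n\ge2$, a closed spin submanifold $T^n\subset Z$, and a submersion $\theta:T\to\R/\Z$ with connected fiber $\Lambda=\theta^{-1}(0)$, such that:
\begin{enumerate}[{P}.1]
\item $\lambda|_T=d\theta$, so that $T$ is Lagrangian in the symplectization;
\item $\pi_1\Lambda\to\pi_1Z$ is onto;
\item every disk $u$ in $Z$ with boundary on $T$ has Maslov index $2\int_{\partial u}d\theta$.
\end{enumerate}
\end{defn}

We call $\int d\theta$ the \emph{winding} of a path in $T$. We write $\xi=\ker\lambda$ and $R$ for the Reeb field. Since $d\lambda|_T=0$ and $\dim T=n$, the field $R$ is tangent to $T$, and $d\theta(R)=1$. The Reeb flow need not be periodic. An extension of the surgery to flows that are periodic along $\Lambda$ was suggested in \cite[Remark 2.12]{Cha24}.

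\begin{example}[Bohr-Sommerfeld profiles]\label{ex:BS}
Let $Y$ be closed and simply connected. Let $L_Y\subset Y$ be a closed connected spin monotone Lagrangian of minimal Maslov number two, scaled so that $\omega_Y=\mu/2$. Let $\pi:Z\to Y$ be a circle bundle with a connection form $\lambda$ such that $d\lambda=\pi^*\omega_Y$ and the fibers have length $k\in\mathbb N$. Put $T=\pi^{-1}(L_Y)$, with the spin structure lifted from $L_Y$.

The periods of $\lambda|_T$ are integers, which defines $\theta$, and P.3 follows by projecting to $Y$. A Maslov two disk in $Y$ lifts to a disk in $Z$ whose boundary has winding one. Hence $\Lambda$ is connected. The same disk gives P.2, because $\pi_1Z$ is generated by the fiber. The Legendrian $\Lambda$ is the $k$-fold Bohr-Sommerfeld cover of $L_Y$.
\end{example}

\begin{example}\label{ex:product}
Let $Q$ be a closed connected spin manifold and let $k\ge2$. The rounded boundary of $B^{2k}\times D^*Q$ contains the profile $T=T^k\times Q$, where $T^k$ is the product torus with equal radii. Its potential in $\C^k\times T^*Q$ is $x_1+\dots+x_k$. When $Q$ is a torus, this corresponds to the local models of \cite{PT20}.
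\end{example}

\subsection{Handles and surgery}
Let $X=X_0\cup([a,b]\times Z)$ be a compact symplectic manifold, with $\partial X_0=\{a\}\times Z$ and with $\omega=d(r\lambda)$ on the neck $[a,b]\times Z$. Let $\wh X=X_0\cup([a,\infty)\times Z)$ be its completion. If $X$ is a Liouville domain, the backward Liouville flow lets us take $a$ as small as we like.

We use polar coordinates $\sqrt{r/\pi}\,e^{2\pi i\theta}$ on $\C$, so the area form is $dr\wedge d\theta$. We call the disk $\{r\le a\}\subset\C$ the \emph{hole}. The map
\[
\Pi:(a,\infty)\times T\to\C,\qquad (r,x)\mapsto(r,\theta(x)),
\]
satisfies $r\lambda=\Pi^*(r\,d\theta)$. So every embedded curve $\gamma$ outside the hole gives a Lagrangian $P_\gamma=\Pi^{-1}(\gamma)$. If $\gamma$ is oriented, then $TP_\gamma\cong\R\oplus\ker d\theta$ is the pullback of the tangent bundle of $T$. In this way $P_\gamma$ inherits a spin structure.

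\begin{defn}
Let $M\supset X$ be a symplectic manifold that is closed or convex at infinity. A Lagrangian $L\subset M$ \emph{has a handle} in $X$ if $L\cap X=P_\gamma$ for an embedded arc $\gamma\subset\{a<r\le b\}$ that meets $r=b$ exactly at its ends and is radial near them.

Let $\gamma'$ be another such arc, equal to $\gamma$ near the ends. Suppose that the loop $\gamma-\gamma'$ has winding one and that $\int_\gamma r\,d\theta=\int_{\gamma'}r\,d\theta$. Put $K=L\setminus\operatorname{int}X$. The \emph{zero-area surgery} of $L$ is $L'=K\cup P_{\gamma'}$. Both Lagrangians lie in
\[
\Theta=K\cup\big((a,b]\times T\big).
\]
\end{defn}

For the profiles of Example \ref{ex:BS}, this is the surgery $BSP_0$ of \cite{Cha24}. Condition P.3 says there that a Maslov two disk in $Y$ has area $1/k$ times the length of a fiber. Without it, the surgery need not preserve the monotonicity constant. For instance, it turns $\{s\}\times T$ into a Lagrangian bounding a Maslov two disk of area $s$, whatever the Maslov class of $T$ is.

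\begin{assum}\label{ass}
Until Section \ref{sec:app} we assume the following.
\begin{enumerate}[{A}.1]
\item $L$ is closed, connected and spin, and $\omega=\frac A2\mu$ on $\pi_2(M,L)$ with $A>0$.
\item $L$ has a handle in $X$, and $L'$ is a zero-area surgery of $L$.
\item The spin structure of $L$ restricts to that of $P_\gamma$. We give $L'$ the spin structure glued from $K$ and $P_{\gamma'}$.
\item $a\le A/2$.
\end{enumerate}
\end{assum}

\subsection{A normal form}

\begin{lemma}\label{lem:normal}
After changing $a$ and $b$ and moving $L,L'$ inside $\Theta$ by Hamiltonian isotopies, we may assume that there are numbers
\[
a<\delta<c/2<b/2<A/2
\]
with the following properties.
\begin{enumerate}[{N}.1]
\item In $\{c\le r\le b\}$ both arcs consist of the rays $\theta=0$ and $\theta=1/2$. Moreover $\int_\gamma r\,d\theta=\int_{\gamma'}r\,d\theta=0$.
\item The arcs agree on initial and final segments that reach into $\{r<c\}$. Otherwise they meet in one transverse point $q$. They bound two embedded bigons $B_0,B_1$ of area $\delta$, on opposite sides of $\gamma$, and $B_0$ contains the hole.
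\item The interior of $B_1$ contains more than two thirds of some circle $r=\mathrm{const}$.
\end{enumerate}
We may equally use the mirror image of this picture under $\theta\mapsto\frac12-\theta$.
\end{lemma}

\begin{proof}
Extend the neck slightly inwards, so that $a<A/2$. The arcs $\gamma,\gamma'$ cut off disks of areas $\alpha,\alpha'$ from the annulus $\{a<r\le b\}$, along complementary arcs of the outer circle. The zero-area condition says that $\alpha+\alpha'=b$. Each area is less than $b-a$, so each exceeds $a$. Choose
\[
a<\delta<c/2<b_1/2<\min(\alpha,\alpha',A/2).
\]
In $\{r\le c\}$, draw two arcs of the required shape. By Moser's argument we can give the four complementary regions the areas $\delta,\delta,c/2-\delta,c/2-\delta$, without moving the hole or the circular arc of N.3. Continue the arcs radially to $r=b_1$. Then continue them by a common pair of paths to the original ends, so that they cut off the areas $\alpha$ and $\alpha'$.

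Two arcs that cut off equal areas along the same arc of the circle are isotopic through such arcs. The induced isotopy of handles is exact relative to the boundary, since $r\lambda=\Pi^*(r\,d\theta)$. Finally, rename $b_1$ as $b$. This replaces $\Theta$ by a deformation retract.
\end{proof}

We fix this normal form from now on.

\subsection{Areas and indices}
Let $N$ be a regular neighborhood of $L\cup([a,b]\times Z)$. By the relative Poincar\'e lemma, $\omega$ has a primitive $\beta$ on $N$ that equals $r\lambda$ on the neck and pulls back to zero on $K$. By N.1, $\beta$ is exact on $L$ and on $L'$. For a surface $u$ with boundary in $N$, put
\[
\Omega(u)=\int u^*\omega-\int_{\partial u}\beta .
\]
This is additive under cutting along curves in $N$, and it vanishes on surfaces contained in $N$.

\begin{lemma}\label{lem:index}
There is a trivialization of $\det_\C TM$ over $N$ for which $L$ and $L'$ are graded. Every disk $u$ with boundary in $N$ satisfies
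\[
\Omega(u)=A\,c_1(u)\in A\Z,
\]
where $c_1(u)$ is the relative Chern number. Consequently $L'$ is monotone with the same constant as $L$. So is $P_\sigma\subset\wh X$, for every embedded closed curve $\sigma$ outside the hole that encloses area $A$ in $\C$.
\end{lemma}

\begin{proof}
The orientation of $\Lambda$ trivializes $\det\xi$ along $\Lambda$. By P.2, $H_1(Z,\Lambda)=0$ and $H_2(Z,\Lambda)$ is generated by disks. By P.3, the obstruction to extending the trivialization over $Z$ vanishes on these disks. So the trivialization extends.

The group $\pi_1T$ is generated by $\pi_1\Lambda$ and a loop of winding one that contracts in $Z$. Hence, by P.3, the phase of the Legendrian fibers of $T$ is $2\pi\theta+g$ for a function $g:T\to\R$. The phase of $P_\gamma$ is therefore $g$ plus the angle of $\dot\gamma$ in the plane $\C$. The arcs $\gamma,\gamma'$ are isotopic in $\C$ relative to their ends, so the two handles have gradings that agree at both ends. Extend the trivialization over $K$ so that the grading extends.

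By P.2, $\pi_1L\to\pi_1N$ is onto. So the boundary of $u$ can be moved into $L$ within $N$, which changes neither $\Omega$ nor $c_1$. For a disk with boundary on $L$ we have $\Omega=\omega$ and $2c_1=\mu$, and the identity follows from A.1. The same two equalities hold for disks on $L'$, so $L'$ is monotone. A disk on $P_\sigma$ can be pushed into $X$. On $P_\sigma$, the form $r\lambda$ and the Maslov class are respectively $A$ and $2$ times the generator of $H^1(\sigma)$. This gives the last claim.
\end{proof}

\section{Zero-area surgery and the Fukaya category}

\subsection{Background on disk potentials and Floer complexes}
For a closed connected spin monotone Lagrangian $L$, the disk potential is the sum
\[
W_L=\sum_u\pm[\partial u]\in\Z[\pi_1(L,y)]
\]
over Maslov two holomorphic disks through a generic point $y$. It is central, and it is invariant under Hamiltonian isotopy. Our signs are such that a monotone product torus in $\C^n$, with its standard spin structure, has potential $x_1+\dots+x_n$ \cite{CO06}. Local systems are local systems of modules over a commutative ring, with no finiteness condition. On such a system $E$, the potential acts as a parallel endomorphism $W_L(E)$.

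We use standard monotone Floer theory \cite{Oh95,BC09,She16,Kon17} in its Morse-Bott form \cite{Poz99,FOOO09,She11,Sch16}. Suppose that $(L,E)$ and $(L',E')$ intersect cleanly. Choose on each component of $L\cap L'$ a Morse function with a single local minimum. The complex $CF(L,L')$ is the sum of the modules $\Hom(E_x,E'_x)$ over the critical points $x$, twisted by orientation lines. The map $d$ counts \emph{cascades}, that is, chains of holomorphic strips joined by gradient lines in $L\cap L'$. The complex $CF(L',L)$ uses the same strips, read backwards. We need two facts.
\begin{enumerate}[{F}.1]
\item $d^2\varphi=\pm\big(W_{L'}(E')\varphi-\varphi W_L(E)\big)$.
\item If the two potentials are the same scalar, these complexes compute morphisms in the monotone Fukaya category. Compute $HF(L,L)$ by the pearl complex of a function with a single local minimum $y$. The unit is then $\id\cdot y$. Among configurations of area less than $A$, the coefficient of $y$ in a product $\psi\varphi$ counts the cascades from $\varphi$ to $\psi$ in which the $L$-boundary of one strip passes through $y$.
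\end{enumerate}
For our pair, Lemma \ref{lem:index} gives the relation between area and index that makes the counts finite.

\subsection{Convention for local systems}
By Lemma \ref{lem:index}, the Lagrangian $T_A=\{A\}\times T\subset\wh X$ is monotone. We denote its potential by $W_T\in\Z[\pi_1T]$. It may depend on the filling $X$. Fix $t\in\pi_1T$ of winding one. By Lemma \ref{lem:pot} below,
\[
W_T=Ft,\qquad F\in\Z[\pi_1\Lambda].
\]

\begin{lemma}\label{lem:extend}
A local system $E$ on $L$ extends to $\Theta$ with $W_T(E)=\id$ if and only if $F(E)$ is invertible. The extension is unique.
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1\Theta$ is the pushout of $\pi_1L$ and $\pi_1T$ over $\pi_1\Lambda$. So an extension is an invertible operator $E(t)$ with $E(t)E(h)E(t)^{-1}=E(tht^{-1})$ for all $h\in\pi_1\Lambda$. The equation $W_T(E)=\id$ forces $E(t)=F(E)^{-1}$. This operator satisfies the relation, because centrality of $W_T$ gives $hF=F\,tht^{-1}$.
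\end{proof}

\subsection{Main theorem}

\begin{Theorem}[Invariance under zero-area surgery]\label{mainthm}
Under Assumption \ref{ass}, let $E$ be a local system on $\Theta$ with $W_T(E)=\id$. Then:
\begin{enumerate}[(i)]
\item $W_L(E)=W_{L'}(E)$ over $K$.
\item If $W_L(E)$ is a scalar, there are classes in $HF((L,E),(L',E))$ and $HF((L',E),(L,E))$ whose products in both orders are the units.
\end{enumerate}
In particular, $W_L=W_{L'}$ in $\Z[\pi_1\Theta]/(W_T-1)$, where the base point lies on $\partial K$ and the ideal is two-sided.
\end{Theorem}

The last statement is (i) for the local system whose fiber is the quotient ring itself.

\section{Technical results on holomorphic curves}

\subsection{Flux through the neck}
A compatible almost complex structure $J$ is \emph{adapted} on a neck if it preserves $\xi$, its restriction to $\xi$ is independent of $r$, and $J\partial_r=\kappa(r)R$ for a positive function $\kappa$. On $\wh X$ we take $J$ to be adapted on the whole end.

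For a $J$-holomorphic map $u$ we have $u^*d\lambda\ge0$, with equality only where $u$ is tangent to $\operatorname{span}(\partial_r,R)$. We call the integral surfaces of this plane field \emph{leaves}. The submanifold $(a,\infty)\times T$ is a union of leaves. On each of them, $\Pi$ is a holomorphic covering of $\{r>a\}$, with the complex structure $\partial_r\mapsto\kappa\partial_\theta$.

We also have $u^*\lambda=\kappa\,{*d}(r\circ u)$. Let $s$ be a regular value of $r\circ u$ and of its restriction to the boundary. Orient the level curve as the boundary of the sublevel set. Then $\lambda$ is positive on it. We denote its integral by $\Phi(s)$.

\begin{lemma}\label{lem:flux}
Let $u$ be a holomorphic disk or finite-energy strip in $\wh X$, with boundary on cleanly intersecting Lagrangians of the form $P_\sigma$. Let $m:\C\to\Z$ be the winding number function of the loop $\Pi(\partial u)$, and let $m_0$ be its value on the hole.
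\begin{enumerate}[(a)]
\item $\int_0^1m(s,\theta)\,d\theta\ge0$ for almost all $s>a$. In particular, $m_0\ge0$.
\item $\area(u)\ge\int_{\partial u}r\lambda-am_0$.
\item If $m_0=0$, then $u$ lies in a leaf and equality holds in (b).
\item If $u$ lies in a leaf and $\Pi\circ u$ is the Riemann map of an embedded disk, or of an embedded bigon with convex corners, then $u$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating $d\lambda$ over $\{r\circ u\ge s\}$ gives $0\le\Phi(s)\le\int_0^1m(s,\theta)\,d\theta$, which is (a). For $s$ close to $a$, the right side is $m_0$. The part of $u$ above this level has area $\int_{\partial u}r\lambda-s\Phi(s)$, and (b) follows as $s\to a$. If $m_0=0$, these level curves are empty. Then $u$ lies in $\{r>a\}$ and $\int u^*d\lambda=0$, which gives (c).

In (d), the linearized operator is triangular for the splitting $\C\oplus u^*\xi$. The first block is the linearized operator of the Riemann map, which is onto. Trivialize $u^*\xi$ by the linearized Reeb flow. The second block becomes $\partial_s+J(s,t)\partial_t$, with a constant Lagrangian boundary condition. An element of its kernel has zero energy by Stokes' theorem, so it is constant. The kernel thus has dimension $n-1$, which equals the index.
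\end{proof}

\begin{lemma}\label{lem:pot}
Every term of $W_T$ has winding one. If $\sigma$ bounds a disk of area $A$ disjoint from the hole, then $W_{P_\sigma}$ is the class of a lift of $\sigma$ to a leaf, with coefficient $+1$.
\end{lemma}

\begin{proof}
A Maslov two disk on $T_A$ has area $A$. Its winding $w$ is positive by (a) and (c). By (b), $A\ge w(A-a)$, so $w=1$. This persists for generic structures near $J$ by Gromov compactness, since $A$ is the minimal area and no nonconstant sphere meets $\{r>a\}$.

By (c), the Maslov two disks on $P_\sigma$ are the lifts of the disk bounded by $\sigma$. One passes through each point, and it is regular by (d). Its framed linearized problem is homotopic to that of a coordinate disk of a product torus, so it counts as $+1$.
\end{proof}

The next lemma says that, on a well chosen level, arcs behave like Reeb chords.

\begin{lemma}\label{lem:level}
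Let $\eta>0$, and let $\kappa$ be a sufficiently large constant on $[c,b]$. Let $u$ be a compact holomorphic curve in $[c,b]\times Z$ of area at most $A$. Then there is a regular level $s\in(c,b)$ with the following property. For every arc of the level curve with endpoints $x_0,x_1\in T$, the integral of $\lambda$ over it is within $\eta$ of $\theta(x_1)-\theta(x_0)$ modulo $1$.
\end{lemma}

\begin{proof}
Let $\pi_\xi$ be the projection to $\xi$, and let $\Psi(s)$ be the integral of $|\pi_\xi du|$ over the level curve. The area density of $u$ is $\kappa|\nabla r|^2+r|\pi_\xi du|^2$. The coarea formula gives
\[
\int_c^b\Phi\,ds=\int\kappa|\nabla r|^2\le A,\qquad
\int_c^b\Psi\,ds=\int|\nabla r|\,|\pi_\xi du|\le\frac{A}{2\sqrt{\kappa c}} .
\]
So some regular level has $\Phi(s)\le C$ and $\Psi(s)\le C/\sqrt\kappa$, with $C$ independent of $u$ and $\kappa$.

Let $x(\tau)$, $0\le\tau\le1$, be an arc on this level, and put $\ell(\tau)=\int_0^\tau\lambda(\dot x)\in[0,C]$. Let $\phi$ be the Reeb flow. The path $\phi_{-\ell(\tau)}x(\tau)$ has velocity $D\phi_{-\ell(\tau)}\pi_\xi\dot x$, so its length is $O(\kappa^{-1/2})$. Thus $x_1$ is within $O(\kappa^{-1/2})$ of the point $\phi_{\ell(1)}x_0\in T$, where $\theta$ has the value $\theta(x_0)+\ell(1)$.
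\end{proof}

Fix $\eta>0$ with
\begin{equation}\label{eq:eta}
a(2+3\eta)<c .
\end{equation}
Fix a structure $J$ on $M$ that is adapted on $[a,b]\times Z$, with $\kappa$ as in Lemma \ref{lem:level}.

\subsection{The Floer complex of the pair}\label{sub:perturb}
Let $K^+\subset L\cap L'$ be the union of $K$ and the parts of the handle over the common segments in N.2. By the coisotropic neighborhood theorem, $L$ has a Weinstein chart in which $(a,b]\times T$ corresponds to the covectors annihilating the fibers of $P_\gamma\to\gamma$. Over the rays we take the cotangent fibers of $\gamma$ to be arcs $r=\mathrm{const}$.

Near $K^+$, the Lagrangian $L'$ is the graph of $dh$, where $h=0$ on $K^+$ and $dh\ne0$ off $K^+$. We fix the sign of the chart so that small strips run in the direction in which the generating function increases. Of the two mirror images in Lemma \ref{lem:normal}, we take the one in which $h$ increases away from $K^+$.

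Let $p_i\in\{r<c\}$ be an interior point of the common segment next to $B_i$. Choose a function $f\ge0$ on a neighborhood of $K^+$ in $L$ as follows.
\begin{itemize}
\item On the handle, $f$ depends only on the point of $\gamma$. Its only critical points there are nondegenerate minima at $p_0,p_1$, with value $0$. It equals $r$ for $c\le r\le b$.
\item On $K$, $f$ is positive and Morse-Bott.
\end{itemize}
For small $0<\e<\eta$, replace $h$ by $h+\e f$, cutting $f$ off where $dh\ne0$. This is a Hamiltonian perturbation of $L'$, and we keep the names $L'$ and $\gamma'$. Both rays of $\gamma'$ are turned by the same angle $\pm\e$. The region $B_i$ becomes a bigon from $p_i$ to $q$, still of area $\delta$.

The intersection $L\cap L'$ is now clean. It consists of $\Lambda_*=\Pi^{-1}(q)$ and the critical set of $f$, which includes $\Lambda_i=\Pi^{-1}(p_i)$. Since $f-r\partial_rf=0$ on the rays, the primitives of $\beta$ on $L$ and $L'$ can both be taken to vanish on both rays. Their difference defines the action of a component. The degrees are given by the gradings of Lemma \ref{lem:index}, and over the handle they are those of the plane curves. For the generator at the minimum of each component we obtain:
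\[
\begin{array}{c|c|c|c}
 &\act&\text{degree in }CF(L,L')&\text{degree in }CF(L',L)\\ \hline
\Lambda_0,\ \Lambda_1&0&0&1\\
C\subset\operatorname{crit}(f|_K)&\e f(C)&\text{index of }f&\text{index of }{-f}\\
\Lambda_*&\delta&1&0
\end{array}
\]
By Lemma \ref{lem:index}, a strip $u$ from $C$ to $C'$ satisfies
\begin{equation}\label{eq:area}
\area(u)=\act(C')-\act(C)+jA,\qquad j=\Omega(u)/A\in\Z .
\end{equation}
As $\delta<A$, holomorphic strips have $j\ge0$. So in both complexes $d=d_0+d_1+\cdots$, where $d_j$ has degree $1-2j$. There are no generators of negative degree. Therefore $d=d_0$ on cochains of degree zero.

\begin{prop}[Confinement]\label{prop:confine}
Every nonconstant $J$-holomorphic strip $u$ in $M$ that ends on $\Lambda_*$ and has $\Omega(u)=0$ lies in the interior of $X$. In particular, it starts on $\Lambda_0$ or $\Lambda_1$.
\end{prop}

\begin{proof}
The area of $u$ is at most $\delta$. Take a level $s\in(c,b)$ from Lemma \ref{lem:level}, and compactify the strip to a disk. Let $S$ be the component of $u^{-1}(X_0\cup[a,s]\times Z)$ that contains the output end. The closure of its complement is a union of disks $D_1,\dots,D_l$, each attached to $S$ along one level arc or circle. We must show that $l=0$, so suppose that $l\ge1$.

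Let $\ell_i>0$ be the integral of $\lambda$ over the $i$-th level curve. Put $\chi_i=1$ if this curve is an arc from a ray near $\theta=0$ to a ray near $\theta=1/2$ or the reverse, and $\chi_i=0$ otherwise. Put $M_i=\max(1,\ell_i)$.

\emph{The outer pieces.} The primitives of $\beta$ vanish on the rays, so $\Omega(D_i)=\area(D_i)+s\ell_i$. If $D_i$ contains the input end, the action of the input is added to this, and it is nonnegative. In either case $\Omega(D_i)\ge c\ell_i>0$. By Lemma \ref{lem:index}, it follows that $\Omega(D_i)\ge A>c$. Thus
\begin{equation}\label{eq:outer}
\Omega(D_i)\ge cM_i .
\end{equation}

\emph{The inner piece.} Let $w$ be the total winding of the part of $\partial S$ that lies on $L\cup L'$. Project this part to $\gamma\cup\gamma'$, and close it up by replacing each level arc with a path in $\gamma\cup\gamma'$. If both ends of the arc lie on the same Lagrangian, use the subarc of $\gamma$ or $\gamma'$ between them, whose winding is $\pm\chi_i/2$. At most one level arc joins $L$ to $L'$. For it, use a path that changes curves once, at the point $p_0$ or $p_1$ below its end on $L$. The winding of that path is at most $\chi_i/2+\e$ in absolute value.

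The resulting loop is homotopic in $\gamma\cup\gamma'$ to $\partial B_0$ or $\partial B_1$, so its winding is $1$ or $0$. Hence $w\le1+\e+\sum\chi_i/2$.

Let $s_0$ be a regular level just above $a$, and let $\Phi_S(s_0)$ be the flux of $u|_S$ through it. Integrating $d\lambda$ over the part of $S$ above this level gives $\Phi_S(s_0)\le w+\sum\ell_i$. That part lies in $N$. So $\Omega(S)$ is the area of $S$ below the level, minus $s_0\Phi_S(s_0)$. Letting $s_0\to a$ we get
\begin{equation}\label{eq:inner}
-\Omega(S)\le a\Big(1+\e+\sum_i(\ell_i+\chi_i/2)\Big)\le a\sum_i(1+\e+\ell_i+\chi_i/2).
\end{equation}

\emph{Comparison.} We claim that each term of the last sum is at most $(2+3\eta)M_i$. This is clear if $\chi_i=0$. If $\chi_i=1$, Lemma \ref{lem:level} gives $\ell_i\le\frac12+\eta+\e$ or $\ell_i\ge\frac32-\eta-\e$. The term is then at most $2+3\eta$ in the first case, and at most $2\ell_i+3\eta$ in the second.

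Since $\Omega(S)+\sum\Omega(D_i)=0$, inequalities \eqref{eq:outer} and \eqref{eq:inner} give $c\sum M_i\le a(2+3\eta)\sum M_i$. This contradicts \eqref{eq:eta}.
\end{proof}

\subsection{The model pair}
Before perturbing, join the ends of $\gamma$ by an arc in $\{r>b\}$ to form an embedded closed curve $\sigma$ that surrounds the hole and encloses area $A$. This is possible because $b/2<A$. The same arc closes $\gamma'$ to a curve $\sigma'$ that encloses area $A$ and does not surround the hole.

We call $(P_\sigma,P_{\sigma'})$ in $\wh X$ the \emph{model pair}. It satisfies Assumption \ref{ass}, so everything above applies to it. Inside $X$ we use the same data as for $(L,L')$. Outside $X$ we let $f$ be a function of the point of $\sigma$, with a single maximum. The perturbed Lagrangian is then still of the form $P_{\sigma'}$.

Let $B_2$ be the closure of the complement of $B_0$ in the disk bounded by $\sigma$. It is an embedded bigon from $q$ to $p_0$, of area $A-\delta$, and it misses the hole.

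\begin{lemma}\label{lem:bigons}
\begin{enumerate}[(a)]
\item For either pair, the $J$-holomorphic strips from $\Lambda_1$ to $\Lambda_*$ with $j=0$ are the lifts of $B_1$ to leaves.
\item For the model pair, the $J$-holomorphic strips from $\Lambda_*$ to $\Lambda_0$ with $j=1$ are the lifts of $B_2$ to leaves.
\end{enumerate}
Both moduli spaces are regular, and evaluation at either end is a diffeomorphism.
\end{lemma}

\begin{proof}
In (a), the strip lies in $X$ by Proposition \ref{prop:confine}. Its boundary projects to a loop homotopic to $\partial B_1$ in $\gamma\cup\gamma'$. By Lemma \ref{lem:flux}(c), the strip lies in a leaf. Its projection has degree one over $B_1$ and zero elsewhere, so it is the Riemann map.

In (b), the projected boundary is homologous in $\sigma\cup\sigma'$ to $\partial B_2+m_0\sigma+m_1\sigma'$ for some integers $m_0,m_1$. The winding function $m$ equals $m_0$ on the hole and $m_1$ on $B_1$. The strip has area $A-\delta$, so Lemma \ref{lem:flux} gives
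\[
m_0\ge0,\qquad (m_0+m_1)A\le am_0 .
\]
Suppose that $m_0>0$. Since $a<A/2$, we get $m_1<0$ and $m_0+1\le-2m_1$. Hence $m\le-2m_1$ everywhere. But $m=m_1$ on more than two thirds of each circle close to that of N.3. The mean of $m$ on such a circle is then negative, which contradicts Lemma \ref{lem:flux}(a). So $m_0=0$. By Lemma \ref{lem:flux}(c), the strip lies in a leaf and $m_1=0$, and we conclude as in (a).

Regularity is Lemma \ref{lem:flux}(d). A lift is determined by its value at either end, and this value is arbitrary.
\end{proof}

These strips have area less than $A$, so they cannot bubble. They cannot break either. For $j=0$, the last piece of a broken strip would start on $\Lambda_0\cup\Lambda_1$, where the action is minimal. In case (b), the first and last pieces would each have $j\ge1$ by \eqref{eq:area}.

So Proposition \ref{prop:confine} and the last sentence of Lemma \ref{lem:bigons} remain true for every family $J_t$ that is $C^\infty$-close to $J$. We define the complexes of both pairs using generic such families, and generic Morse data, that agree on $X$.

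\subsection{Thin strips}
Call a cascade \emph{thin} if it has $j=0$ and both of its ends lie in the critical set of $f$. Let $d_K$ be the part of $d$ that counts thin cascades. The local systems and the spin structures of $L$ and $L'$ are identified near $K^+$.

\begin{lemma}\label{lem:thin}
For small $\e$ there are cochains $\varphi\in CF^0(L,L')$ and $\psi_K\in CF^0(L',L)$, supported on the critical set of $f$, with the following properties.
\begin{enumerate}[(a)]
\item $d_K\varphi=0$, and $\varphi$ equals $\id$ at the minima of $\Lambda_0$ and $\Lambda_1$.
\item $d_K\psi_K=\iota_0+\iota_1$, where $\iota_i$ is $\pm\id$ at the minimum of $\Lambda_i$. The signs depend only on the handle.
\item For generic $y\in K$, the thin cascades from $\varphi$ to $\psi_K$ whose boundary passes through $y$ count to $\pm\id$. The same holds for the point of $L'$ over $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
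We use Floer's theorem \cite{Flo89}; see \cite{Poz99} for the Morse-Bott case. It states that, for a sufficiently small function on a closed manifold, there is a family of almost complex structures on the cotangent bundle whose strips between the zero section and the graph of the differential are exactly the gradient lines. This identifies the Floer complex with the Morse-Bott complex.

Since $h$ vanishes to infinite order on $K^+$, the function $h+\e f$ agrees with such a small function on a fixed small neighborhood of $K^+$. First use Floer's structures on that neighborhood, extended over $M$ so that they converge as $\e\to0$. Thin strips have energy $O(\e)$. By the mean value inequality, their cross sections are short paths from $L$ to $L'$, so the strips stay near $K^+$. They are therefore the gradient lines of $f$.

Let $\varphi$ be $\id$ on each component of local minima of $f$, and let $\psi_K$ be $\id$ on each component of local maxima. These represent a parallel section, so the contributions of the two gradient rays at an interior generator of degree one cancel. This gives (a). In the reverse complex, the generator on $\Lambda_i$ is an exception. One of its two rays leaves $K^+$ towards $B_i$, and the other ends at a local maximum. This gives (b). Exactly one gradient line passes through $y$, which gives (c).

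Now deform Floer's structures to our family $J_t$. The boundary conditions are fixed, so \eqref{eq:area} holds for continuation strips. Thin ones cannot bubble, and they break only into thin ones. They define chain maps for $d_K$. Solutions of zero area are constant, so these maps are the identity plus terms of positive area. Hence they do not change the components of $\varphi$ on $\Lambda_0,\Lambda_1$, and they fix $\iota_0,\iota_1$. The images of $\varphi$ and $\psi_K$ therefore satisfy (a) and (b).

The count in (c) changes by chain homotopy terms with inputs $(\psi_K,d_K\varphi)$ and $(d_K\psi_K,\varphi)$. The first vanishes by (a). By (b), the second counts cascades with $j=0$ that end on $\Lambda_0\cup\Lambda_1$. These have zero area, so they cannot pass through $y$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

By Hamiltonian invariance, we may work with the pair of \S\ref{sub:perturb}. Pull back $E|_T$ to $(a,\infty)\times T$. This gives local systems on the model pair that agree with those of $(L,L')$ inside $X$.

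The Lagrangian $P_\sigma$ is Hamiltonian isotopic to $T_A$ within $(a,\infty)\times T$, so its potential is $W_T(E)=\id$. The potential of $P_{\sigma'}$ is also $\id$, by Lemma \ref{lem:pot}, since the lift of $\sigma'$ is contractible in its leaf. By F.1,
\begin{equation}\label{eq:model}
d^2=0\quad\text{in both complexes of the model pair.}
\end{equation}

\subsection{The morphism from $L$ to $L'$}
Take $\varphi$ from Lemma \ref{lem:thin}. Since $d\varphi=d_0\varphi$ and $d_K\varphi=0$, the cochain $G=d\varphi$ is supported at the minimum of $\Lambda_*$. By Proposition \ref{prop:confine}, it counts single strips in $X$ that start on $\Lambda_0$ or $\Lambda_1$, where $\varphi=\id$. The holonomies and signs of these strips depend only on data in $X$. So $G$ is the same for $(L,L')$ as for the model pair.

For the model pair, $dG=0$ by \eqref{eq:model}. Consider the component of $dG$ at the minimum of $\Lambda_0$. It counts cascades with $j=1$, and these consist of a single strip by \eqref{eq:area}. By Lemma \ref{lem:bigons}(b), there is exactly one. So this component is obtained from $G$ by parallel transport and a sign. It follows that $G=0$.

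Thus $d\varphi=0$ in $M$ as well. By F.1, $W_{L'}(E)\varphi=\varphi W_L(E)$. The two potentials therefore agree on $\Lambda_0$ and $\Lambda_1$. They are parallel, and every component of $K^+$ contains $\Lambda_0$ or $\Lambda_1$. This proves (i).

\subsection{The morphism from $L'$ to $L$}
The strips of Lemma \ref{lem:bigons}(a) identify the coefficient systems on $\Lambda_*$ and $\Lambda_1$, including the orientation lines. So there is a parallel section $\psi_*$ over $\Lambda_*$, regarded as a degree zero element of $CF(L',L)$, such that the $\Lambda_1$-component of $d\psi_*$ is $-\iota_1$. Being parallel, $\psi_*$ is closed for the Morse differential of $\Lambda_*$.

Put $\psi=\psi_K+\psi_*$. By Proposition \ref{prop:confine} and Lemma \ref{lem:thin}(b), the cochain $G'=d\psi$ is supported at the minimum of $\Lambda_0$. It is the sum of $\iota_0$ and a count of strips in $X$. So $G'$ is also the same for both pairs.

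For the model pair, $dG'=0$. By Lemma \ref{lem:bigons}(b), read backwards, the component of $dG'$ at the minimum of $\Lambda_*$ is obtained from $G'$ by parallel transport and a sign. Hence $G'=0$, and $d\psi=0$ in $M$.

\subsection{The compositions}
Suppose that $W_L(E)$ is a scalar. By (i), $W_{L'}(E)$ is the same scalar. Compute $\psi\varphi$ in the pearl complex of $L$, with the minimum at a generic point $y\in K\setminus X$.

A contributing configuration with $\Omega=jA$ has output of degree $-2j$, so $j\le0$. Its area is at most $\delta+jA$, so $j\ge0$. Thus $j=0$, the product is supported at $y$, and its coefficient is the count in F.2. The cascades that end on $\Lambda_*$ lie in $X$ by Proposition \ref{prop:confine}, so they miss $y$. The others are thin, and they count to $\pm\id$ by Lemma \ref{lem:thin}(c). So $\psi\varphi$ is the unit, up to sign.

The same argument with the marked point on $L'$ shows that $\varphi\psi$ is the unit, up to sign. Hence $[\varphi]$ has a left and a right inverse, and these coincide. This proves (ii).\qed

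\section{Applications}\label{sec:app}

\subsection{Bohr-Sommerfeld profiles}
Take the profile of Example \ref{ex:BS}, with $X$ as in Assumption \ref{ass}. A Maslov two disk $v$ on $L_Y$ lifts to a disk in $Z$, uniquely up to homotopy. Let $\wt{\partial v}\in\pi_1T$ be the boundary of the lift. Let $\wt W_{L_Y}\in\Z[\pi_1T]$ be the signed sum of these classes over the disks counted by $W_{L_Y}$.

The next computation follows Biran-Khanevsky \cite{BK13} and Diogo-Tonkonog-Vianna-Wu \cite{DTVW26}, who treat divisor complements. In that case \cite{DTVW26} identifies $\nu$ in terms of relative Gromov-Witten invariants.

\begin{prop}\label{prop:WT}
If $k\ge2$, then $W_T=\wt W_{L_Y}$. If $k=1$, then $W_T=\wt W_{L_Y}+\nu\,[\mathrm{fiber}]$ for some $\nu\in\Z$.
\end{prop}

\begin{proof}
Let $J|_\xi$ be the lift of a generic structure on $Y$, and stretch a part of the neck below $T_A$. By SFT compactness \cite{BEHWZ03}, a sequence of Maslov two disks through a generic point subconverges to a building whose top level lies in the symplectization of $Z$. Each nonconstant component of that level has boundary of positive winding, and the total winding is one. So there is one such component. It is a disk whose negative punctures have total multiplicity $e\ge0$.

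The projection of this disk to $Y$ has area $1-ke$. If $e>0$, then $k=e=1$, the projection is constant, and the boundary is a fiber. If $e=0$, there are no lower levels. The disks then eventually lie in the neck, and they project to Maslov two disks on $L_Y$.

Conversely, each Maslov two disk in $Y$ through the projected point has exactly one holomorphic lift with boundary on $T_A$ through the given point. The vertical part of the linearized problem is $\bar\partial$ on $(\C,i\R)$, so the lift is regular and has the same sign; see \cite[Lemma 2.2]{DTVW26}. These finitely many lifts fit in a long neck.
\end{proof}

Let $k\ge2$ and take $t=\wt{\partial v}$. Then $F$ abelianizes to the polynomial $W_\Lambda$ of \cite{Cha24}. Suppose that a loop $\zeta\subset L$ crosses the handle once, against the direction of $\gamma$. Rerouting it through $P_{\gamma'}$ gives a loop $\zeta'\subset L'$, which we close up so that $\zeta'=\zeta+t$ in $H_1(\Theta)$. For a rank one system with holonomies $z,z'$ along $\zeta,\zeta'$, the equation $W_T=1$ reads
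\[
z=z'W_\Lambda(x).
\]
So Theorem \ref{mainthm} gives \eqref{eq:chanda}. It also gives the isomorphism predicted in \cite[Remark 1.2]{Cha24}, at every local system with $W_\Lambda(x)\ne0$.

\begin{example}[The term $\nu$ is needed]\label{ex:quadric}
Let $Y\subset S^2\times S^2$ be the diagonal and $L_Y$ its equator, so that $k=1$ and $W_\Lambda=1+x^2$. The Biran lift $L$ admits a zero-area surgery \cite[\S6.1]{Cha24}, with $X$ a disk cotangent bundle of $S^2$. Its potential is
\[
W_L=z+z^{-1}(x+2+x^{-1})
\]
by \cite{FOOO12,OU16}. Substituting $zW_\Lambda$ for $z$ does not give a Laurent polynomial, so \eqref{eq:chanda} fails. By Theorem \ref{mainthm} and Proposition \ref{prop:WT}, $x+\nu+x^{-1}$ must divide $x+2+x^{-1}$. So $\nu=2$.
\end{example}

\begin{example}[A change of topology]
Let $L_Y\subset\bP^3$ be the Chiang Lagrangian. Its fundamental group is binary dihedral of order $12$, and its Maslov two disks count to $\pm3$ \cite{EL15}. Here $k=4$ and $\Lambda=S^3/(\Z/3)$. The deck transformation acts on $\pi_1\Lambda$ by inversion, so \cite[Theorem 3.7]{Cha24} does not apply.

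The Biran lift $L\subset\bP^4$ has the nonabelian fundamental group $\Z/3\rtimes\Z$, while its surgery is $L'\cong\Lambda\times S^1$. On rank one systems $F=\pm3$. So over a field of characteristic other than $3$, every rank one brane on $L$ is quasi-isomorphic to one on $L'$. By \cite[Theorem A]{DTVW26}, $W_L=\pm3z^{-1}+z^4$. Hence $W_{L'}=z^{-1}+81z^4$ on rank one systems that are trivial on $\Lambda$.
\end{example}

\subsection{Optimality of the bound}

\begin{Theorem}\label{thm:sharp}
Let $A=1$ and $\frac12<a<1$. There is a closed symplectic four-manifold containing a torus $L$ that satisfies A.1--A.3, for a Bohr-Sommerfeld profile with $k=2$ and a neck starting at $a$, such that both Theorem \ref{mainthm}(i) and formula \eqref{eq:chanda} fail. The torus satisfies all the conditions of \cite[Assumption 3.4]{Cha24}.
\end{Theorem}

\begin{proof}
Let $M$ be the blow-up of a large flat torus $\C^2/(\rho\Z)^4$ at the origin, with exceptional sphere of area one. This sphere generates $\pi_2M$ as a $\pi_1M$-module, so $\omega=c_1$ on $\pi_2M$. Put $r=\pi(|z_1|^2+|z_2|^2)/2$. The blow-up removes $\{r<\frac12\}$. Take $Z=S^3$, with $T$ the Clifford torus over the equator of $\bP^1$, and take $b=a+3$. Then $\wh X=\mathcal O_{\bP^1}(-1)$.

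Choose $\alpha\in(a,1)$. Let $\gamma$ be an arc in the half annulus $0\le\theta\le\frac12$, from $\theta=0$ to $\theta=\frac12$, that cuts off area $\alpha$. Close it up in $\{r>b\}$ to a curve that bounds a disk of area one disjoint from the hole. Let $L$ be the torus over this curve. It is monotone, since its loops bound disks in $\{r>a\}$ with $\omega=\mu/2$. The topological conditions of \cite{Cha24} hold because $L=\Lambda\times S^1$ and $\Lambda$ is a circle.

Since $b-\alpha<b-a$, there is an arc $\gamma'$ that cuts off area $b-\alpha$ on the other side. It defines a zero-area surgery. The new closed curve surrounds the hole and encloses area one, so $L'$ is Hamiltonian isotopic to $T_1$.

For large $\rho$, the monotonicity lemma keeps disks of area one away from the boundary of a fundamental domain. So all potentials can be computed in $\wh X$. There $T_1$ is the monotone toric fiber, with potential $x_1+x_2+x_1x_2$ \cite{CO06,Smi12}. Using Lemma \ref{lem:flux}(c) and (d) for $L$, we find in $\Z[H_1\Theta]$ that
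\[
W_L=z,\qquad W_T=t(1+x)+t^2x,\qquad W_{L'}=zt(1+x)+z^2t^2x .
\]
On the locus $W_T=1$ we get $W_{L'}-W_L=(z^2-z)t^2x$, which is not identically zero. Moreover, $W_{L'}$ is quadratic in $z'=zt$ while $W_L$ is linear in $z$. So no substitution $z=z'F(x)$ relates the two potentials.
\end{proof}

\begin{remark}
The manifold in Theorem \ref{thm:sharp} is monotone on $\pi_2$, which is the definition used here and in \cite{Cha24}, but it is not Fano. We do not know whether A.4 can be dropped when $M$ is a closed Fano manifold.
\end{remark}

\end{document}
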